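# Bayes' rule as an optimality condition: a short proof of the martingale Schrödinger bridge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff, Beiglböck, Bifronte and Ley proved that entropic martingale transport is equivalent to a weighted energy problem for continuous martingales, whose unique solution is the Föllmer martingale. We give a short, self-contained proof. One inequality bounds entropy by energy, and its equality case is Bayes' rule. This gives the value, the optimizer and uniqueness together. The proof uses no drift problem, path-space entropy, Girsanov theorem, stochastic Fubini theorem or martingale representation, and it needs only second moments.

## 1. The theorem

Let $\mu,\nu\in\mathcal P_2(\mathbb R^d)$ be in convex order, and let $\mathsf{MT}$ be the set of their martingale couplings $m=\mu(dx)m_x(dy)$. Write $H$ for relative entropy, $\gamma=N(0,I)$ and $\mu.\gamma=\mu(dx)N(x,I)(dy)$.

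A martingale $M_t=M_0+\int_0^t\sigma_r\,dB_r$, $t\in[0,1]$, on any filtered probability space is *admissible* if $B$ is a $d$-dimensional $(\mathcal F_t)$-Brownian motion, $M_0\in L^2$, and $\sigma$ is progressive with $\mathbb E\int_0^1|\sigma_r|^2dr<\infty$. Matrices carry the Hilbert–Schmidt norm. We call $M$ *strong* if $\sigma$ is progressive for the completed filtration generated by $(M_0,B)$. Put
$$
C_{s,t}=\frac12\,\mathbb E\int_s^t\frac{|\sigma_r-I|^2}{1-r}\,dr,\qquad C(M)=C_{0,1},
$$
and consider
$$
P=\inf_{m\in\mathsf{MT}}H(m|\mu\otimes\nu),\qquad
P^G=\inf_{m\in\mathsf{MT}}H(m|\mu.\gamma),\qquad
P^{\rm cont}=\inf_{M_0\sim\mu,\ M_1\sim\nu}C(M).
$$
The minimizer of $P$ is the *martingale Schrödinger bridge* of Nutz and Wiesel [2].

Given a coupling $m$, take $(X_0,Y)\sim m$ and an independent Brownian motion $W$. Set $X_1=Y$ and
$$
\vartheta_t=\frac{t}{1-t}\,Y+\int_0^t\frac{dW_r}{1-r},\qquad X_t=(1-t)(X_0+\vartheta_t),\qquad t<1. \tag{1}
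$$
Given its endpoints, $X$ is a Brownian bridge. So, given $X_0=x$, it is the Föllmer process from $\delta_x$ to $m_x$. The *Föllmer martingale of $m$* is $\mathbb E[Y|\mathcal F^X_t]$, where $\mathcal F^X$ is the completed filtration of $X$.

**Theorem 1.**

1. *$P^{\rm cont}=P^G$, whether the infimum runs over all admissible martingales or only over the strong ones.*
2. *If this value is finite, then $P$ and $P^G$ have the same unique minimizer $m^*$, and the Föllmer martingale of $m^*$ is a strong optimizer of $P^{\rm cont}$.*
3. *In that case every optimizer is almost surely the same function of $(M_0,B)$. In particular, the optimizer is unique in law and $(M_0,M_1)\sim m^*$.*

This contains the main theorem of Backhoff, Beiglböck, Bifronte and Ley [1, Theorem 4.12], which is stated for strong martingales under the assumption $H(\nu|\gamma)<\infty$.

### The known proof

The simplest earlier proof I know is that of [1]. It builds on the case $\mu=\delta_x$, due to Eldan and Mikulincer [3, §2]; see also [4] and the recent use in [7, §4]. It has four stages.

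1. Martingale representation and stochastic Fubini give a cost-preserving bijection between volatilities and martingale drifts.
2. Girsanov's theorem bounds path-space entropy by the energy of a drift (Lehec [6, Proposition 1]).
3. Föllmer's theorem [5], [6, Theorem 2] gives equality for the Schrödinger bridge, whose drift is then shown to lie in the class of stage 1.
4. Conditioning and gluing pass from $\delta_x$ to $\mu$.

### What is new

We compare the conditional law of $M_1$ given $\mathcal F_t$ with the Gaussian $N(M_t,(1-t)I)$. Their mean relative entropy starts at $H(m|\mu.\gamma)$. Lemma 2 shows that it decreases no faster than cost is paid, with equality exactly when the conditional law follows Bayes' rule. To my knowledge this argument is new. It takes only the Itô isometry, a supermartingale and $\log\xi\le\xi-1$, and it removes the passage through drifts and path space.

Two short steps then show that Bayes' rule has exactly one solution.

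- Existence (Lemma 4) is the classical innovations computation. In this setting it is the Bayesian description [9, 10] of Eldan's stochastic localization [8].
- Uniqueness (Lemma 5) follows the pathwise strategy of Clark and Yamada–Watanabe, familiar from the innovations problem [11]. A symmetrization makes it work with second moments alone.

The last point is needed for the theorem as stated. The strong solutions in [6, Theorem 12] require a regular density. Also, contrary to [1, Remark 4.10], $H(\nu|\gamma)<\infty$ does not give all exponential moments: take $\nu=\frac12e^{-|y|}dy$.

Section 2 is the whole proof of Theorem 1. Besides basic facts about martingales and entropy, it uses Itô's formula, Lévy's characterization and Gronwall's lemma. Section 3 is a supplement that derives the other characterizations in [1] from one identity.

## 2. Proof of Theorem 1

### Entropy is at most energy

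Let $M$ be admissible, $Y=M_1$ and $m=\operatorname{Law}(M_0,Y)$. Shrinking $\mathcal F_0$ preserves martingales, so assume $\mathcal F_0=\sigma(M_0)$ up to null sets. For $t<1$, let $g_t$ denote $N(M_t,(1-t)I)$ and also its density. Put
$$
\Pi_t=\operatorname{Law}(Y|\mathcal F_t),\qquad \Phi_t=\mathbb E\,H(\Pi_t|g_t)\in[0,\infty].
$$
Then $\Pi_0=m_{M_0}$ and $\Phi_0=H(m|\mu.\gamma)$. For $y\in\mathbb R^d$ define the stochastic exponential
$$
L_t(y)=\exp\Big(\int_0^t\frac{(y-M_r)\cdot dB_r}{1-r}-\frac12\int_0^t\frac{|y-M_r|^2}{(1-r)^2}\,dr\Big).
$$
Expanding in $y$ defines it for all $y$ at once:
$$
L_t(y)=\exp\Big(\theta_t\cdot y-\frac{t|y|^2}{2(1-t)}-\ell_t\Big),\qquad
\theta_t=\int_0^t\frac{dB_r}{1-r}+\int_0^t\frac{M_r\,dr}{(1-r)^2}, \tag{2}
$$
where $\ell_t=-\log L_t(0)$. Each $L(y)$ is a positive local martingale, hence a supermartingale. So for $s\le t$ and any $\mathcal F_s$-measurable random probability density $p$,
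$$
\mathbb E\int\frac{L_t(y)}{L_s(y)}\,p(y)\,dy\le1. \tag{3}
$$
We say that $M$ obeys *Bayes' rule* if, for every $t<1$,
$$
\Pi_t(dy)=L_t(y)\,\Pi_0(dy)\quad\text{a.s.} \tag{B}
$$

**Lemma 2.** *For $0\le s<t<1$ we have $\Phi_s\le\Phi_t+C_{s,t}$. If $\Phi_0<\infty$, then $\Phi_0=\Phi_t+C_{0,t}$ if and only if (B) holds at time $t$.*

*Proof.* Let $e(t)=\mathbb E|Y-M_t|^2=\int_t^1\mathbb E|\sigma_r|^2dr$. By the Itô isometry,
$$
\mathbb E\log L_t(Y)=\int_0^t\Big(\frac{\mathbb E\operatorname{tr}\sigma_r}{1-r}-\frac{e(r)}{2(1-r)^2}\Big)dr.
$$
Also
$$
-\mathbb E\log g_t(Y)=\frac d2\log\big(2\pi(1-t)\big)+\frac{e(t)}{2(1-t)}.
$$
Add these locally absolutely continuous functions and differentiate. The terms containing $e(t)$ cancel, leaving
$$
\frac{d}{dt}\,\mathbb E\log\frac{L_t}{g_t}(Y)=\frac{2\,\mathbb E\operatorname{tr}\sigma_t-d-\mathbb E|\sigma_t|^2}{2(1-t)}=-\frac{\mathbb E|\sigma_t-I|^2}{2(1-t)}. \tag{4}
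$$

For the inequality we may assume $\Phi_t<\infty$. Then $\Pi_t$ and its conditional average $\Pi_s$ have jointly measurable Lebesgue densities $p_t$ and $p_s$. Put $\xi=\frac{L_t\,p_s}{L_s\,p_t}(Y)$, so that
$$
\log\frac{p_s}{g_s}(Y)=\log\frac{p_t}{g_t}(Y)+\Big[\log\frac{L_s}{g_s}(Y)-\log\frac{L_t}{g_t}(Y)\Big]+\log\xi .
$$
By (3), $\mathbb E\xi=\mathbb E\int_{\{p_t>0\}}(L_t/L_s)\,p_s\,dy\le1$. Taking expectations and using (4),
$$
\Phi_s=\Phi_t+C_{s,t}+\mathbb E\log\xi. \tag{5}
$$
Since $\log\xi\le\xi-1$, we have $\mathbb E\log\xi\le0$, with equality only if $\xi=1$ a.s.

Now let $s=0$ and $\Phi_0<\infty$. Equality forces $\Phi_t<\infty$ and $\xi=1$, so $p_t=L_tp_0$ a.e. on $\{p_t>0\}$. By (3), $L_tp_0$ has no mass left outside this set, which gives (B). Conversely, under (B) the densities exist and $\xi=1$, so (5) gives equality. ∎

**Proposition 3.** *Every admissible $M$ satisfies $C(M)\ge H(m|\mu.\gamma)$. If the entropy is finite, equality holds if and only if $M$ obeys Bayes' rule.*

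*Proof.* Fix $s<t<1$ and replace $\sigma$ by $I$ after time $t$. The new terminal value $Y^t=M_t+B_1-B_t$ has conditional law exactly $g_t$ given $\mathcal F_t$. So Lemma 2, applied to the new martingale, gives
$$
\mathbb E\,H\big(\operatorname{Law}(Y^t|\mathcal F_s)\,\big|\,g_s\big)\le C_{s,t}.
$$
Let $t\uparrow1$ along a sequence. Then
$$
\mathbb E\big[|Y^t-Y|^2\,\big|\,\mathcal F_s\big]=\mathbb E\Big[\int_t^1|\sigma_r-I|^2dr\,\Big|\,\mathcal F_s\Big]\to0\quad\text{a.s.},
$$
so the conditional laws converge weakly to $\Pi_s$ a.s. Lower semicontinuity of entropy and Fatou's lemma give $\Phi_s\le C_{s,1}$. Hence, for every $t\in(0,1)$,
$$
\Phi_0\le C_{0,t}+\Phi_t\le C(M).
$$
If $C(M)=\Phi_0<\infty$, the first inequality is an equality, and Lemma 2 gives (B). Conversely, (B) gives $C_{0,t}=\Phi_0-\Phi_t\le\Phi_0$ for all $t<1$, so $C(M)\le\Phi_0$. ∎

### Bayes' rule has exactly one solution

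Fix $m\in\mathsf{MT}$ with $H(m|\mu.\gamma)<\infty$. For $0<t<1$, define the probability measure
$$
\kappa_t(x,\theta)(dy)\ \propto\ \exp\Big(\theta\cdot y-\frac{t|y|^2}{2(1-t)}\Big)\,m_x(dy).
$$
Because of the Gaussian factor, its moments are finite and smooth in $(t,\theta)$, and we may differentiate under the integral sign.

**Lemma 4.** *The Föllmer martingale of $m$ is admissible and obeys Bayes' rule. Its volatility is $\sigma_t=\operatorname{Cov}\big(\kappa_t(M_0,\theta_t)\big)/(1-t)$.*

*Proof.* Use (1), with $\mathcal F=\mathcal F^X$. Let $\phi_u$ be the density of $N(0,uI)$. On $[0,t]$, the Brownian bridge from $x$ to $y$ has density $\phi_{1-t}(y-X_t)/\phi_1(y-x)$ with respect to Brownian motion started at $x$. Bayes' formula therefore gives
$$
\Pi_t=\kappa_t(X_0,\vartheta_t). \tag{6}
$$
In particular, $M_t=\mathbb E[Y|\mathcal F_t]$ is continuous on $(0,1)$. Also $M_0=X_0$.

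Put $B_t=W_t+\int_0^t\frac{Y-M_r}{1-r}\,dr$. By (1),
$$
d\vartheta_t=\frac{dB_t}{1-t}+\frac{M_t\,dt}{(1-t)^2},
$$
so $B$ is adapted. It is a martingale, because increments of $W$ after $s$ are independent of $\mathcal F_s$ and $\mathbb E[Y-M_r|\mathcal F_s]=0$ for $r\ge s$. It has the quadratic covariation of $W$, so by Lévy's characterization it is a Brownian motion, which we extend continuously to $t=1$.

Define $L$ and $\theta$ from $(M,B)$ by (2). Then $\theta=\vartheta$, and (6) says that
$$
L_t\Pi_0=Z_t\Pi_t,\qquad Z_t=\int L_t\,d\Pi_0 .
$$
For a polynomial $f$, the integral $\int fL_t\,d\Pi_0$ is, given $X_0$, a smooth function of $(t,\theta_t,\ell_t)$ for $0<t<1$. Apply Itô's formula, differentiating under the integral sign. Since $dL_t(y)=L_t(y)(y-M_t)\cdot dB_t/(1-t)$, we get
$$
d\int fL_t\,d\Pi_0=\frac{Z_t}{1-t}\Big(\int f(y)(y-M_t)\,\Pi_t(dy)\Big)\cdot dB_t. \tag{7}
$$
For $f=1$ the right side vanishes, so $Z_t=Z$ is constant on $(0,1)$. As $t\downarrow0$ we have $L_t\to1$ pointwise, so $Z\ge1$ by Fatou's lemma. But $\mathbb EZ\le1$ by (3). Hence $Z=1$, which is (B).

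Taking $f(y)=y_i$ in (7) now gives $dM_t=\sigma_t\,dB_t$ on $(0,1)$, with the stated $\sigma$. Since $M$ is an $L^2$-bounded martingale, $\mathbb E\int_0^1|\sigma_t|^2dt<\infty$.

It remains to check the endpoints. As $t\uparrow1$, $M_t\to Y$ because $Y=\lim_{t\uparrow1}X_t$ is $\mathcal F_{1-}$-measurable. As $t\downarrow0$,
$$
\mathbb E|M_t-M_0|\le\mathbb E\int|y|\,|L_t-1|\,d\Pi_0\to0
$$
by Scheffé's lemma, since $\mathbb E\int|y|L_t\,d\Pi_0=\mathbb E|Y|$ for all $t\in[0,1)$. ∎

**Lemma 5.** *Let $M$ be admissible with $(M_0,M_1)\sim m$, and let it obey Bayes' rule. For each $T<1$, the path $(\theta,M)|_{[0,T]}$ is a.s. a measurable function of $(M_0,B|_{[0,T]})$, and this function is determined by $m$.*

*Proof.* Suppress $x=M_0$, and write $b_t(\theta)$ and $v_t(\theta)$ for the integrals of $y$ and $|y|^2$ against $\kappa_t(x,\theta)$. We claim that
$$
|b_t(\theta)-b_t(\theta')|\le\big(v_t(\theta)+v_t(\theta')\big)\,|\theta-\theta'|. \tag{8}
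$$
Let $w(y,z)$ be the density of $\kappa_t(x,\theta)\otimes\kappa_t(x,\theta')$ with respect to $m_x\otimes m_x$, and let $\tilde w(y,z)=w(z,y)$. Then $\log(w/\tilde w)=(\theta-\theta')\cdot(y-z)$. The inequality $|\tanh u|\le|u|$ gives $|w-\tilde w|\le\frac12(w+\tilde w)|\log(w/\tilde w)|$. Integrating against $m_x\otimes m_x$,
$$
|b_t(\theta)-b_t(\theta')|=\frac12\Big|\iint(y-z)(w-\tilde w)\Big|\le\frac{|\theta-\theta'|}{2}\iint|y-z|^2\,w .
$$
This implies (8).

By (B) and (2), $\Pi_t=\kappa_t(M_0,\theta_t)$. So $M_t=b_t(\theta_t)$ and $\mathbb E\,v_t(\theta_t)=\mathbb E|Y|^2$. Almost surely, the continuous path $\theta$ therefore satisfies
$$
\theta_t=\int_0^t\frac{dB_r}{1-r}+\int_0^t\frac{b_r(\theta_r)}{(1-r)^2}\,dr\quad(t\le T),\qquad\int_0^Tv_r(\theta_r)\,dr<\infty. \tag{9}
$$
The first integral is defined path by path through integration by parts. By (8) and Gronwall's lemma, (9) has at most one continuous solution for each value of $(M_0,B|_{[0,T]})$. The conditional law of $\theta|_{[0,T]}$ given this value is thus a.s. the point mass at that solution. Finally, $M_t=b_t(\theta_t)$. ∎

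### Conclusion

Proposition 3 gives $P^{\rm cont}\ge P^G$, so assume $P^G<\infty$. The set $\mathsf{MT}$ is convex and weakly compact, and entropy is lower semicontinuous and strictly convex. Hence $P^G$ has a unique minimizer $m^*$.

For every $m\in\mathsf{MT}$,
$$
H(m|\mu\otimes\nu)+H(\nu|\gamma)=H(m|\mu\otimes\gamma)=H(m|\mu.\gamma)+\tfrac12\int|x|^2d\mu .
$$
The first equality is the chain rule. The second holds because $\log\frac{d(\mu.\gamma)}{d(\mu\otimes\gamma)}=x\cdot y-\frac12|x|^2$ and $m$ is a martingale coupling. Taking $m=m^*$ shows that $H(\nu|\gamma)<\infty$. So $m^*$ is also the unique minimizer of $P$.

By Lemma 4 and Proposition 3, the Föllmer martingale of $m^*$ has cost $P^G$. It is strong by Lemma 5 and the formula for $\sigma$. This proves parts 1 and 2.

Let $M$ be any optimizer and $m=\operatorname{Law}(M_0,M_1)$. Then
$$
P^G=C(M)\ge H(m|\mu.\gamma)\ge P^G .
$$
So $m=m^*$, and $M$ obeys Bayes' rule by Proposition 3. Lemma 5 gives part 3, because the law of $(M_0,B)$ is always the product of $\mu$ and Wiener measure. ∎

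## 3. The other characterizations

The paper [1] also describes $m^*$ by a Gibbs density, by a base measure, and by a classical Schrödinger bridge, whenever dual maximizers exist. We recover these descriptions without the perturbation arguments and Danskin lemma of [1, §3]. Like [1], we do not prove that dual maximizers exist; for that question see [2, 15].

For $\psi\in L^1(\nu)$ put $\Lambda(a)=\log\int e^{a\cdot y+\psi(y)}\nu(dy)$. Where $\Lambda(a)<\infty$, put $q_a=e^{a\cdot y+\psi(y)-\Lambda(a)}\nu(dy)$. For $\eta\in\mathcal P_2(\mathbb R^d)$ let
$$
S(\eta)=\inf_{\pi\in\mathsf{Cpl}(\eta,\nu)}\Big[H(\pi|\eta\otimes\nu)-\int a\cdot y\,d\pi\Big],
$$
where $\mathsf{Cpl}$ denotes the set of couplings. The dual and variational functionals of [1] are
$$
\mathcal D(\psi)=\int\psi\,d\nu+\int\sup_a\big[a\cdot x-\Lambda(a)\big]\mu(dx),\qquad
\mathcal V(\eta)=S(\eta)+\max_{A\sim\eta,\ X_0\sim\mu}\mathbb E[A\cdot X_0].
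$$
We use two classical results.

- **Schrödinger potentials** [12, Theorems 4.2 and 4.7]. $S(\eta)$ has a unique minimizer. A coupling of $\eta$ and $\nu$ is that minimizer if and only if it equals $\eta(da)q_a(dy)$ for some $\psi\in L^1(\nu)$. In that case $S(\eta)=\int\psi\,d\nu-\int\Lambda\,d\eta$.
- **Minimax** [13]. Let $K$ be compact and convex and $E$ a normed space. If $F:K\times E\to(-\infty,\infty]$ is convex and lower semicontinuous in the first variable, and affine and continuous (or identically $+\infty$) in the second, then $\min_K\sup_EF=\sup_E\min_KF$.

A *triple* $(\psi,A,X_0)$ consists of $\psi\in L^1(\nu)$ and random vectors with $X_0\sim\mu$ and $\Lambda(A)<\infty$ a.s.

**Theorem 6.** *We have $P=\sup\mathcal D=\sup\mathcal V$. If $\nu$ has all exponential moments, $\mathcal D$ may be restricted to $C_b$. If $P<\infty$, with minimizer $m^*$, the following are equivalent for a triple:*

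- *(i) $\psi$ maximizes $\mathcal D$, and $A$ a.s. maximizes $a\mapsto a\cdot X_0-\Lambda(a)$;*
- *(ii) $q_A=m^*_{X_0}$ a.s.;*
- *(iii) $q_A$ has mean $X_0$ a.s., and $\mathbb E\,q_A=\nu$.*

*The maximizers of $\mathcal V$ are then exactly the laws of the square-integrable $A$ in such triples. For each such triple, the Schrödinger coupling $\operatorname{Law}(A)(da)\,q_a(dy)$ has the same Föllmer martingale as $m^*$.*

*Proof.* For $m\in\mathsf{MT}$ and any triple, $m_{X_0}$ has mean $X_0$. This gives a form of Csiszár's identity [14]:
$$
H(m_{X_0}|\nu)=H(m_{X_0}|q_A)+\int\psi\,dm_{X_0}+A\cdot X_0-\Lambda(A). \tag{10}
$$
Write $J=\int\psi\,d\nu+\mathbb E[A\cdot X_0-\Lambda(A)]$.

*Values.* In (10), drop $H(m_{X_0}|q_A)$, maximize pointwise over the value of $A$, and integrate. This gives $\mathcal D(\psi)\le P$.

Given $\eta$, take its Schrödinger potential $\psi$ and a pair $(A,X_0)$ attaining the maximum in $\mathcal V(\eta)$. Then
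$$
\mathcal V(\eta)=J\le\mathcal D(\psi)\le P. \tag{11}
$$
In the other direction, the minimax theorem gives
$$
P=\sup_{h\in C_b(\mathbb R^d;\mathbb R^d)}\ \min_{m\in\mathsf{Cpl}(\mu,\nu)}\Big[H(m|\mu\otimes\nu)+\int h(x)\cdot(x-y)\,dm\Big].
$$
Fix $h$, let $\eta=h_\#\mu$ with potential $\psi$, and try $m=\mu(dx)q_{h(x)}(dy)$. The bracket equals $S(\eta)+\int h(x)\cdot x\,d\mu\le\mathcal V(\eta)$. Hence $P\le\sup\mathcal V$.

This bracket is also $J$ for the triple $(\psi,h(X_0),X_0)$. Here $\psi(y)=-\log\int e^{a\cdot y-\Lambda(a)}\eta(da)$ is Lipschitz, because $\eta$ has bounded support. If $\nu$ has all exponential moments, dominated convergence shows that $J$ is approached when $\psi$ is truncated at $\pm n$. So $C_b$ suffices.

*Equivalences.* Since $J\le\mathcal D(\psi)\le P$, condition (i) says that $J=P$. Integrating (10) with $m=m^*$ gives $J=P-\mathbb E\,H(m^*_{X_0}|q_A)$, so $J=P$ is equivalent to (ii). Clearly (ii) implies (iii). Under (iii), $m_{X_0}=\mathbb E[q_A|X_0]$ defines a martingale coupling, and convexity gives
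$$
J=\mathbb E\,H(q_A|\nu)\ge H(m|\mu\otimes\nu)\ge P. \tag{12}
$$

*Base measures.* If $\eta$ maximizes $\mathcal V$, the triple in (11) has $J=P$. Conversely, let (iii) hold with $\eta=\operatorname{Law}(A)\in\mathcal P_2$. Then $\psi$ is a Schrödinger potential for $\eta$, so $\mathcal V(\eta)\ge J=P$.

*Föllmer martingales.* By (iii), $X_0$ is a function of $A$. Given $A$, draw $Y\sim q_A$, so that $(X_0,Y)\sim m^*$ by (ii). Run (1) from $A$ and from $X_0$ with the same $Y$ and $W$. The process $\vartheta$ does not involve the starting point, and (6) holds for any coupling. Since $q_A=m^*_{X_0}$, the two conditional laws of $Y$ agree, and so do their means. ∎

For $A=h(X_0)$, condition (ii) is the Gibbs form
$$
\frac{dm^*}{d(\mu\otimes\nu)}=e^{\varphi(x)+\psi(y)+h(x)\cdot(y-x)},\qquad\varphi(x)=h(x)\cdot x-\Lambda(h(x)).
$$
The implication (iii)⇒(ii) says that any martingale coupling of this form is $m^*$. If $\nu$ is not carried by a hyperplane, as assumed in [1, §3], then $a\mapsto q_a$ is injective, so (ii) forces $A$ to be a function of $X_0$.

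One may also start from any Schrödinger coupling $\eta(da)q_a(dy)$ with $\eta\in\mathcal P_2$. Take $A\sim\eta$, let $X_0$ be the mean of $q_A$, and let $\mu=\operatorname{Law}(X_0)$. Then (iii) holds, and $P<\infty$ by (12). By Theorems 1 and 6, when $H(\nu|\gamma)<\infty$, the Doob martingale of the classical Schrödinger bridge is the unique optimizer of $P^{\rm cont}$ between its own marginals.

The restriction to $C_b$ does need a moment assumption. If $\int e^{a\cdot y}d\nu=\infty$ for all $a\ne0$, then $\mathcal D\le0$ on $C_b$, whereas $P>0$ unless $\mu$ is a point mass.
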